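\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Chern numbers of linear multifold crossings]{Chern Numbers of Linear Multifold Crossings:\\ Signature Bounds and Real Weyl Splittings}
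\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove two universal inequalities for the Chern numbers of a
linear $n$-fold band crossing. The first bounds the total gap
charge by $n(n^2-1)/6$, with equality for the spin Hamiltonian in
every size. The second bounds the alternating total by $n^3/8$
when $n$ is even. Both are signature estimates for Hermitian forms
on the complex Weyl points. For four bands they give a complete
classification: exactly $49$ Chern vectors occur, and the largest
Chern number of a band is eight.

We also settle two counting problems for constant perturbations.
For every $n$, there is a linear crossing that splits into the
algebraic maximum of $n^2(n^2-1)/12$ real Weyl points. For the spin
Hamiltonian itself, the maximal count is twenty in spin $3/2$ and
has order $n^4$ in general.
\end{abstract}
\maketitle

\section{Introduction}

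Let $H:\R^3\to\Herm_n$ be real-linear, with simple spectrum at
every $k\ne0$. We call $H$ a \emph{linear $n$-fold crossing}.
Such pencils are the first-order models of multifold fermions
\cite{Bradlyn,Alpin}. Order the eigenlines by increasing energy,
let $c_1,\ldots,c_n$ be their Chern numbers on the unit sphere, and
define the \emph{gap charges} $q_j=c_1+\cdots+c_j$. The relation
$H(-k)=-H(k)$ gives $c_{n+1-j}=-c_j$ and $q_{n-j}=q_j$.
Signs are fixed so that the lower band of the Pauli pencil
$k\cdot\sigma$ has Chern number $+1$. The spin-$s$ pencil
$k\cdot J$, with $n=2s+1$, then has $q_j=j(n-j)$. Throughout,
\[
 L_n=\binom{n+1}3=\frac{n(n^2-1)}6,\qquad
 U_n=\frac{n^2(n^2-1)}{12}.
\]

A generic perturbation dissolves the crossing into Weyl points,
and $q_j$ is their signed count in the $j$th gap \cite{Bruno}.
Frank, Pint\'er, Varjas, and P\'alyi showed that a generic pencil
produces $U_n$ complex Weyl points. They asked which Chern vectors
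a linear Hamiltonian can have, and when the complex count is
attained by real points \cite[Remarks~4.4.6 and~4.5.10]{FPVP}.
Zheng classified the Chern vectors of continuous odd fields, where
only symmetry and parity intervene \cite[\S6.3]{Zheng}. For linear
fields the answer was known for $n\le3$; the three-band range
$|c_1|\le2$ is due to Hu, Hou, Zhang, and Zhang \cite{Hu}.

\subsection*{Charge inequalities}
Linearity imposes two constraints that antipodal topology does not
detect:
\begin{equation}\label{eq:intro-bounds}
 \Bigl|\sum_{j=1}^{n-1}q_j\Bigr|\le L_n,
 \qquad\text{and, for even $n$,}\qquad
 \Bigl|\sum_{j=1}^{n-1}(-1)^jq_j\Bigr|\le\frac{n^3}8
\end{equation}
(Theorem~\ref{thm:charge}). Thus the spin pencil has the largest
total charge in every size. Counting complex points bounds these
sums only by $U_n$.

The method descends from Petrovsky \cite{Petrovsky}, as developed
for polynomial vector fields by Arnold \cite{Arnold} and
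Khovanskii \cite{Khovanskii}. One writes a signed count as a
signature, and uses the Euler--Jacobi formula to find a large
isotropic subspace. Arriagada Cort\'es and Juri\v ci\'c recently
used an isotropic-subspace argument to bound Chern numbers of
lattice models with finite hopping range \cite{AJ}. Our equations
are determinantal, so we take residues on a product with a
Grassmannian. The second inequality comes from twisting the form
by the determinant of the degenerate eigenplane.

\subsection*{The four-band classification}
For $n=4$, the inequalities \eqref{eq:intro-bounds} and parity are
the only restrictions. The Chern vectors of linear fourfold
crossings are exactly
\[
 (a,b,-b,-a),\qquad a\equiv b\pmod2,\qquad
 |3a+b|\le10,\qquad |a-b|\le8
\]
(Theorem~\ref{thm:four}). The two crystalline vectors
$(-3,-1,1,3)$ and $(-3,5,-5,3)$ discussed in
\cite{Alpin,FPVP,Zheng} attain the first and second bound,
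respectively. The list also contains $(4,-2,2,-4)$ and
$(0,8,-8,0)$. We realize every vector by giving a small imaginary
part to a real symmetric pencil with ten real nodes. In each even
size $n\ge4$ the same construction yields a band of Chern number
at least $\binom n2$, whereas the spin pencil reaches $n-1$
(Proposition~\ref{prop:quadratic}).

\subsection*{Real splitting by constant perturbations}
Zheng attained $U_n$ real Weyl points for every spin with
momentum-dependent perturbations \cite[\S11.2]{Zheng}. Constant
perturbations are more rigid. For general spin, the constructions
in \cite{KG,Bruno,Zheng} give $L_n$ points, counted with their
charges. In spin one the bound $U_3=6$ is not attained
\cite{FPVP,Zheng}. In spin $3/2$ the maximum was left between $16$
and $20$ \cite[\S12]{Zheng}.

We show that for every $n$ some linear crossing has a constant
perturbation with all $U_n$ Weyl points real
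(Theorem~\ref{thm:cyclic}). For the spin pencil we prove that the
maximum is $20$ in spin $3/2$ (Theorem~\ref{thm:twenty}), and that
in general it is at least $(1/324-o(1))n^4$
(Theorem~\ref{thm:quartic}). These constructions use Jacobi
matrices closed into a cycle. As in \cite[\S11]{Zheng}, their
degeneracies are located with rescaled Schur complements.

\section{Residues on the rank locus}\label{sec:residue}

\subsection{Weyl points and generic translations}
For $B\in\Herm_n$ and $x=(\lambda,k)\in\C^4$ put
\[
 M(x)=H(k)+B-\lambda I,\qquad K_x=\ker M(x).
\]
Then $M(\bar x)=M(x)^*$. A real point $x$ is a \emph{Weyl point}
if $\dim K_x=2$ and the compression of $\dd M$ to $K_x$ is an
isomorphism $\R^4\to\Herm(K_x)$. Equivalently, $M$ meets the
Hermitian matrices of corank two transversally at $x$. Weyl points
persist under small perturbations, and the condition is preserved
on passing to a Schur complement.

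The point lies in \emph{gap $j$} if $M(x)$ has $j-1$ negative
eigenvalues. Its \emph{chirality} $\chi(x)$ is the sign of the
determinant of the compression, in the bases
$(\partial_\lambda,\partial_{k_1},\partial_{k_2},\partial_{k_3})$
and $(-I,\sigma_1,\sigma_2,\sigma_3)$. On a small sphere about the
point, the sum of the lowest $j$ bands has Chern number $\chi(x)$.
On a large sphere it has Chern number $q_j$. Hence, if all real
degeneracies are Weyl points,
\begin{equation}\label{eq:stokes}
 q_j=\sum_{x\text{ in gap }j}\chi(x).
\end{equation}

Let $G=\operatorname{Gr}(2,n)$, with tautological bundle $\cS$.
After homogenizing $M$, the formula $s(x,K)=M(x)|_K$ defines a
section of
\[
 \cV=\cO(1)\boxtimes\Hom(\cS,\C^n)
 \quad\text{on}\quad \mathbb P^4\times G.
\]
The rank of $\cV$ and the dimension of the base both equal $2n$.
Call $(H,B)$ \emph{generic} if $s$ is transverse to the zero
section and has no zeros over the hyperplane at infinity.

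Generic Hermitian pairs are dense. Indeed, the sections defined by
five arbitrary complex matrices generate $\cV$, so Bertini's
theorem gives both conditions on a nonempty Zariski-open set. Left
multiplication by an invertible matrix preserves them and lets us
take $-I$ as the coefficient of $\lambda$. Finally, Hermitian
tuples are Zariski dense among complex tuples.

For a generic pair the zeros are isolated, so $M$ has corank
exactly two at each of them. We identify the zero set with a finite
subset $Z\subset\C^4$. Its cardinality is the degree of the variety
of matrices of rank at most $n-2$, which is $U_n$
\cite{HarrisTu,FPVP}. Its real points are the Weyl points. By
persistence and density, no pair $(H,B)$ has more than $U_n$ Weyl
points.

\subsection{An Euler--Jacobi formula}
Assume that $n\ge3$ and that $(H,B)$ is generic. For $x\in Z$
choose $P,R\in\mathrm{SL}_n(\C)$ with $PM(x)R=0_2\oplus M'$.
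Let $\Phi(v)$ be the upper left $2\times2$ block of
$P\,\dd M(v)R$, and put
\[
 \cJ(x)=(\det M')^2\det\Phi,
\]
with $\det\Phi$ taken in the bases above. Write $\cP_m$ for the
polynomials of degree at most $m$ on $\C^4$. Put
$s_m=\dim\cP_m=\binom{m+4}4$, and $s_m=0$ for $m<0$.

\begin{lemma}[Residue identity]\label{lem:residue}
The number $\cJ(x)$ is nonzero and independent of $P$ and $R$.
It satisfies $\cJ(\bar x)=\overline{\cJ(x)}$, and
$\sgn\cJ(x)=\chi(x)$ at real points. Moreover,
\begin{equation}\label{eq:euler-jacobi}
 \sum_{x\in Z}\frac{f(x)}{\cJ(x)}=0\qquad(f\in\cP_{2n-5}).
\end{equation}
\end{lemma}

\begin{proof}
Two choices of $(P,R)$ differ by block triangular matrices of
determinant one, with diagonal blocks $(P_1,P_2)$ and $(R_1,R_2)$.
The change multiplies $\det\Phi$ by $(\det P_1\det R_1)^2$ and
$(\det M')^2$ by $(\det P_2\det R_2)^2$. The product of these
factors is one. Using $(R^*,P^*)$ at $\bar x$ proves the
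conjugation rule. At a real point we may take $R$ special unitary
and $P=R^*$, which gives the sign.

We use the residue theorem for vector bundles
\cite[Chapter~5]{GH}. It states that if a section $s$ of a rank-$d$
holomorphic bundle $\cV$ on a compact complex $d$-manifold has
simple zeros, then $\sum_{s(z)=0}\psi(z)/\det\dd s(z)=0$ for every
holomorphic section $\psi$ of $\omega\otimes\det\cV$, where
$\omega$ is the canonical bundle. Here
\[
 \omega\otimes\det\cV
 =\cO(2n-5)\boxtimes\bigl(\omega_G\otimes\det\Hom(\cS,\C^n)\bigr).
\]
The second factor is trivial. Its generator $\psi_G$ is invariant
under $\mathrm{SL}_n\times\mathrm{SL}_n$, acting on the source and
target copies of $\C^n$, because this group has no nontrivial
characters. Each $f\in\cP_{2n-5}$ gives a section
$\psi=f\,\dd\lambda\wedge\dd^3k\otimes\psi_G$.

By invariance, we may compute the residue at $x$ after replacing
$M$ by $PMR$. Planes near $K_x$ are then graphs of
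$(n-2)\times2$ matrices $Y$, and the linearization of $s$ is
\[
 (v,Y)\longmapsto\bigl(\Phi(v),\ \Psi(v)+M'Y\bigr)
\]
for some linear map $\Psi$. Its determinant is $\cJ(x)$ times a
nonzero constant independent of $x$. Thus $\cJ(x)\ne0$, and the
residue theorem gives \eqref{eq:euler-jacobi}.
\end{proof}

To turn this identity into an inequality, we need to know that
polynomials of low degree remain independent on $Z$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Restriction to $Z$ is injective on $\cP_{n-3}$. If $n=2r$, the
evaluation map
\begin{equation}\label{eq:evaluation}
 (\Lambda^2\C^n)^*\otimes\cP_{r-2}\longrightarrow
 \bigoplus_{x\in Z}(\Lambda^2K_x)^*
\end{equation}
has rank at least $r^2(r-1)(4r+1)/6$.
\end{lemma}

\begin{proof}
Put $\cL=\cO(m)\boxtimes(\det\cS^*)^{a}$, where $0\le m\le n-2$
and $a\in\{0,1\}$. The Koszul complex of $s$ resolves the ideal of
its zeros. Its $p$th term $\Lambda^p\cV^*$ is a direct sum of
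bundles $\cO(-p)\boxtimes\mathbb S_{(\nu_1,\nu_2)}\cS$, where
$\mathbb S$ denotes the Schur functor,
$n\ge\nu_1\ge\nu_2\ge0$, and $\nu_1+\nu_2=p$.

We claim that
\begin{equation}\label{eq:vanishing}
 H^{p-1}(\Lambda^p\cV^*\otimes\cL)=0
 \qquad\text{for }p\ge1,\ (p,a)\ne(1,1).
\end{equation}
The bundle $\cO(m-p)$ has cohomology only in degree $0$, when
$p\le m$, or in degree $4$, when $p\ge m+5$. By Bott's theorem
\cite[Chapter~4]{Weyman}, the bundle
$\mathbb S_{(\nu_1-a,\nu_2-a)}\cS$ has cohomology only in the
following three cases.
\begin{enumerate}
\item In degree $0$, when $\nu_1\le a$. Then $p\le2a$ and the
total degree is $0$. This equals $p-1$ only for $(p,a)=(1,1)$.
\item In degree $n-2$, when $\nu_1-a\ge n-1$ and $\nu_2-a\le1$.
Then $m<p\le n+2$, so the total degree is $n+2\ge p$.
\item In degree $2n-4$, when $\nu_2-a\ge n$. Then $p=2n$ and the
total degree is $2n$.
\end{enumerate}
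This proves \eqref{eq:vanishing}. Consequently, the sections of
$\cL$ vanishing at the zeros of $s$ form the image of
$H^0(\cV^*\otimes\cL)$. For $a=0$ this space is zero, which proves
the first assertion.

Take $a=1$ and $m=r-2$. Since $\cS\otimes\det\cS^*\cong\cS^*$,
a section of $\cV^*\otimes\cL$ is an $n\times n$ matrix $X$ with
entries in $\cP_{m-1}$. Its image is the alternating form
$XM-M^TX^T$. This image vanishes if $X=M^TY$, with $Y$ symmetric
and with entries in $\cP_{m-2}$. The map $Y\mapsto M^TY$ is
injective because $\det M\not\equiv0$. Therefore
\eqref{eq:evaluation} has rank at least
\[
 \binom n2s_{r-2}-n^2s_{r-3}+\binom{n+1}2s_{r-4}
 =\frac{r^2(r-1)(4r+1)}6.\qedhere
\]
\end{proof}

\subsection{The two signatures}

\begin{theorem}[Charge inequalities]\label{thm:charge}
Every linear $n$-fold crossing satisfies
\[
 \Bigl|\sum_{j=1}^{n-1}q_j\Bigr|\le\frac{n(n^2-1)}6,
 \qquad \sum_{j=1}^{n-1}q_j\equiv U_n\pmod2.
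\]
The spin pencil attains this bound for every $n$. If $n$ is even,
then also
\[
 \Bigl|\sum_{j=1}^{n-1}(-1)^jq_j\Bigr|\le\frac{n^3}8.
\]
\end{theorem}

\begin{proof}
Chern numbers are unchanged by a small change of $H$, so we may
assume that $(H,B)$ is generic. The congruence follows from
\eqref{eq:stokes}, since the nonreal points of $Z$ come in pairs.
For $n=2$ both bounds follow from $U_2=1$. Let $n\ge3$.

On the functions $Z\to\C$ define
\[
 \langle f,g\rangle_0
 =\sum_{x\in Z}\frac{f(x)\overline{g(\bar x)}}{\cJ(x)}.
\]
By Lemma~\ref{lem:residue}, this form is Hermitian and
nondegenerate. A conjugate pair of points contributes a hyperbolic
plane, and a real point contributes a line of sign $\chi(x)$.
The signature is therefore $\sum_jq_j$. If $f,g\in\cP_{n-3}$,
then $f(x)\overline{g(\bar x)}$ belongs to $\cP_{2n-6}$, so
$\langle f,g\rangle_0=0$ by \eqref{eq:euler-jacobi}.
Lemma~\ref{lem:interpolation} now supplies an isotropic subspace of
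dimension $s_{n-3}=\binom{n+1}4$. Both indices of inertia are at
least this dimension. Hence
\[
 \Bigl|\sum_jq_j\Bigr|\le U_n-2\binom{n+1}4=L_n.
\]
For the spin pencil, $\sum_jj(n-j)=L_n$.

Now let $n=2r$. Let $\adj_2M$ be the polynomial extension of
$\det M\,(\Lambda^2M)^{-1}$. Its entries are signed minors of size
$n-2$, and $\adj_2(M^*)=(\adj_2M)^*$. At $x\in Z$ it has rank one
and image $\Lambda^2K_x$. For row vectors
$\xi(x),\eta(x)\in(\Lambda^2\C^n)^*$ put
\[
 \langle\xi,\eta\rangle_1
 =\sum_{x\in Z}\frac{\xi(x)\,\adj_2M(x)\,\eta(\bar x)^*}{\cJ(x)}.
\]
This depends only on the restrictions of $\xi(x)$ and $\eta(x)$ to
$\Lambda^2K_x$. It defines a nondegenerate Hermitian form on the
$U_n$-dimensional target of \eqref{eq:evaluation}.

At a real point, $\adj_2M(x)$ is the orthogonal projection onto
$\Lambda^2K_x$ multiplied by the product of the nonzero eigenvalues
of $M(x)$. In gap $j$ this product has sign $(-1)^{j-1}$. Conjugate
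pairs again contribute zero, so the signature is
$\sum_j(-1)^{j-1}q_j$. If $\xi$ and $\eta$ have entries in
$\cP_{r-2}$, the numerator has degree at most
$2(r-2)+n-2=2n-6$. Thus the image of \eqref{eq:evaluation} is
isotropic, and the absolute value of the signature is at most
\[
 \frac{r^2(4r^2-1)}3-\frac{r^2(r-1)(4r+1)}3=r^3.\qedhere
\]
\end{proof}

\section{Realization near real symmetric pencils}
\label{sec:realization}

\subsection{Opening the nodes}
Let $S$ be a real symmetric pencil. A \emph{node} is a double
eigenvalue of $S(k)$, with $k\in S^2$, such that compression to its
eigenplane maps $T_kS^2$ isomorphically onto the symmetric
$2\times2$ matrices modulo scalars. Nodes persist under real
symmetric perturbations. They occur in antipodal pairs, lying in
gaps $g$ and $n-g$. For each pair $\nu$ fix a representative
$k_\nu$, its gap $g_\nu$, and a real basis $a_\nu,b_\nu$ of its
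eigenplane.

\begin{lemma}[Half-charges of nodes]\label{lem:half}
Suppose that every multiple eigenvalue of $S$ on $S^2$ is a node.
There are signs $\eta_\nu$, independent of $T$ below, with the
following property. Let $T$ be a real antisymmetric pencil for
which all the numbers $a_\nu^TT(k_\nu)b_\nu$ are nonzero, and put
$\chi_\nu=\eta_\nu\sgn(a_\nu^TT(k_\nu)b_\nu)$. Then $S+\ii\tau T$
is a linear crossing for small $\tau>0$, and
\begin{equation}\label{eq:half}
 2q_j=\sum_{g_\nu=j}\chi_\nu+\sum_{g_\nu=n-j}\chi_\nu.
\end{equation}
\end{lemma}

\begin{proof}
Regard $S(k)+\ii\tau T(k)$ as a family on $S^2\times\R$. At a
node, the two sphere directions give the $\sigma_1$ and $\sigma_3$
components of the compression. The $\tau$ direction gives a
$\sigma_2$ component proportional to $a_\nu^TT(k_\nu)b_\nu$.
So the node is a Weyl point of this family, with chirality of the
stated form. Its antipode has the same chirality, because
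$(k,\tau)\mapsto(-k,\tau)$ reverses both the orientation of the
domain and the Pauli vector. By compactness there are no other
degeneracies for small $|\tau|$. Hence $q_j(\tau)-q_j(-\tau)$ is
the right side of \eqref{eq:half}. Complex conjugation gives
$q_j(-\tau)=-q_j(\tau)$.
\end{proof}

We next construct pencils whose nodes are explicit. Let $n\ge4$,
and choose $v_1,\ldots,v_n\in\R^3$ with no four coplanar. For each
triple $F$ of indices, fix a unit normal $t_F$ to the plane through
the corresponding points. Choose real linear forms $A_{ij}=A_{ji}$,
for $i\ne j$, with $A_{ij}(t_F)\ne0$ whenever $i,j\in F$. On the
great circle $\Gamma_{ij}=\{k\in S^2:v_i\cdot k=v_j\cdot k\}$, the
form $A_{ij}$ has two zeros $\pm t_{ij}$. For an antisymmetric
pencil $T$ and a triple $F=\{i,j,l\}$, put
\[
 \delta_{ij}(T)=T_{ij}(t_{ij}),\qquad
 \delta_F(T)=\Bigl(\frac{T_{ij}}{A_{ij}}+\frac{T_{jl}}{A_{jl}}
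             +\frac{T_{li}}{A_{li}}\Bigr)(t_F),\qquad
 \pi_F=(A_{ij}A_{jl}A_{li})(t_F).
\]
For a pair or triple $\nu$, let $h_\nu$ be the number of points
$v_m$ lying strictly below the points of $\nu$ in the direction
$t_\nu$.

\begin{lemma}[Nodes of a nearly diagonal pencil]\label{lem:nodes}
Let $\mathcal T$ be a finite set of antisymmetric pencils on which
all the $\delta_\nu$ are nonzero. There is a real symmetric pencil
$S$ whose multiple eigenvalues form $L_n$ antipodal pairs of nodes,
indexed by the pairs and triples $\nu$. Their gaps are
\[
 g_{ij}=h_{ij}+1,\qquad
 g_F=\begin{cases}h_F+1,&\pi_F>0,\\ h_F+2,&\pi_F<0.\end{cases}
\]
For $T\in\mathcal T$, formula \eqref{eq:half} holds with
$\chi_\nu=\eta_\nu\sgn\delta_\nu(T)$, for signs $\eta_\nu$
independent of $T$.
\end{lemma}

\begin{proof}
Start with $S_\varepsilon(k)=\diag(v_i\cdot k)+\varepsilon A(k)$,
where $A$ has zero diagonal and $\varepsilon>0$ is small. Near
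$t_{ij}$, the Schur complement of $S_\varepsilon-\lambda I$ on
$\{i,j\}$ vanishes precisely when
\[
 v_i\cdot k-\lambda=O(\varepsilon^2),\qquad
 v_j\cdot k-\lambda=O(\varepsilon^2),\qquad
 A_{ij}(k)=O(\varepsilon),
\]
with errors analytic in $(k,\lambda,\varepsilon)$. The implicit
function theorem gives a node in the stated gap. Its eigenplane
tends to $\operatorname{span}(e_i,e_j)$.

For $F=\{i,j,l\}$, write $k=t_F+\varepsilon u$ with $u\perp t_F$,
and $\lambda=v_i\cdot t_F+\varepsilon\mu$. The Schur complement on
$F$, divided by $\varepsilon$, extends analytically to
$\varepsilon=0$. There its off-diagonal entries are the numbers
$A_{ij}(t_F)$, and its three diagonal entries are linear
coordinates on the space of $(u,\mu)$. Symmetric $3\times3$
matrices of rank one with nonzero off-diagonal entries form a graph
over those entries. So the limiting family meets the rank-one locus
once, transversally, at
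\[
 \pi_F\,ww^T,\qquad
 w=\bigl(A_{jl}^{-1},A_{li}^{-1},A_{ij}^{-1}\bigr)(t_F).
\]
This gives a node whose eigenplane tends to $w^\perp\subset\R^F$.
The third resonant eigenvalue lies above the node exactly when
$\pi_F>0$, which determines the gap. The restriction of $T(t_F)$ to
$w^\perp$ is a fixed nonzero multiple of $\delta_F(T)$.

Thus, for small $\varepsilon$ and suitably oriented bases,
$a_\nu^TT(k_\nu)b_\nu$ has the sign of $\delta_\nu(T)$ for every
$\nu$ and every $T\in\mathcal T$. We have found
$\binom n2+\binom n3=L_n$ pairs of nodes. The variety of symmetric
matrices of corank at least two has codimension three and degree
$L_n$ \cite{HarrisTu}. A generic symmetric pencil therefore has
exactly $L_n$ such points $[\lambda:k]\in\C P^3$; the coefficient
of $\lambda$ can be normalized by congruence. Replace
$S_\varepsilon$ by a nearby generic real pencil $S$. The nodes and
signs persist, and they exhaust the multiple eigenvalues.
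Lemma~\ref{lem:half} applies.
\end{proof}

\subsection{All Chern vectors with four bands}
Real symmetric $4\times4$ pencils with ten real nodes occur in the
classification of quartic spectrahedra \cite{DI,ORSV}. The model
above also controls the signs with which these nodes open.

\begin{theorem}[Classification of linear fourfold crossings]
\label{thm:four}
An integer vector is the Chern vector of a linear fourfold crossing
if and only if it has the form $(a,b,-b,-a)$ with
\[
 a\equiv b\pmod2,\qquad |3a+b|\le10,\qquad |a-b|\le8.
\]
There are $49$ such vectors. Up to an overall sign, they are listed
below, with $b$ increasing in steps of two:
\[
\begin{array}{c|ccccc}
 a&0&1&2&3&4\\ \hline
 b&-8,\ldots,8&-7,\ldots,7&-6,\ldots,4&-5,\ldots,1&-4,\,-2
\end{array}
\]
\end{theorem}

\begin{proof}
Here $q_1=q_3=a$ and $q_2=a+b$. The conditions say that $q_2$ is
even and that
\begin{equation}\label{eq:four}
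 |2q_1+q_2|\le10,\qquad |2q_1-q_2|\le8.
\end{equation}
They are necessary by Theorem~\ref{thm:charge}.

For sufficiency, use Lemma~\ref{lem:nodes} with a tetrahedron
$v_1,\ldots,v_4$. The ten pairs of nodes correspond to its six
edges and four faces. Call a pair \emph{outer} if its gaps are $1$
and $3$, and \emph{middle} otherwise. Let $t_l$ be the normal to
the face opposite $v_l$ that points toward $v_l$. If
$\{i,j,l,m\}=\{1,2,3,4\}$, then $t_l$ and $t_m$ span the plane of
$\Gamma_{ij}$. So the twelve values $A_{ij}(t_l)$ can be prescribed
freely, as can the twelve values $T_{ij}(t_l)$. They correspond to
the links of the edge--face incidence graph, which is a connected
graph on ten vertices.

The direction $t_{ij}$ is proportional to
$A_{ij}(t_m)t_l-A_{ij}(t_l)t_m$. Hence an edge is outer exactly
when $A_{ij}(t_l)A_{ij}(t_m)<0$. A face is outer exactly when
$\pi_F>0$. If all twelve values of $A$ equal one, the four faces
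are outer and the six edges are middle. Reversing the sign on a
link changes the type of its two endpoints. Doing this along paths
changes the types of any even set of vertices. We can therefore
arrange any even number of outer pairs between $0$ and $10$.

Fix such an $A$, and put $\kappa_{ij,l}=T_{ij}(t_l)/A_{ij}(t_l)$.
The functional $\delta_{ij}$ is a nonzero multiple of
$\kappa_{ij,l}-\kappa_{ij,m}$, and $\delta_F$ is a signed sum of
three $\kappa$'s. After rescaling, each variable occurs in exactly
two functionals, with coefficients $\pm1$. In a linear relation
among these functionals, adjacent vertices must therefore have
coefficients of equal absolute value. By connectedness, there is at
most one relation up to scale, and it involves all ten. It follows
that $(\sgn\delta_\nu(T))_\nu$ takes every value in
$\{\pm1\}^{10}$, except possibly for one opposite pair. Choose one
$T$ for each value taken, and apply Lemma~\ref{lem:nodes} to this
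finite set.

Put $\epsilon_\nu=\chi_\nu$ for outer pairs and
$\epsilon_\nu=-\chi_\nu$ for middle pairs. Formula \eqref{eq:half}
becomes
\[
 2q_1=\sum_{\nu\text{ outer}}\epsilon_\nu,\qquad
 -q_2=\sum_{\nu\text{ middle}}\epsilon_\nu.
\]
The vector $(\epsilon_\nu)$ again misses at most one opposite pair
of values. A constant vector would give $|2q_1-q_2|=10$, contrary
to Theorem~\ref{thm:charge}. Hence the two constant vectors are the
missing pair, and every nonconstant sign vector occurs.

Let $q_2$ be even and let \eqref{eq:four} hold. Then
$2|q_1|+|q_2|\le10$. Arrange $2|q_1|$ outer pairs and give each the
sign of $q_1$. Choose the remaining $10-2|q_1|$ signs with sum
$-q_2$. The resulting vector is nonconstant, since its sum is
$2q_1-q_2$. It realizes the prescribed charges.
\end{proof}

\begin{proposition}[Quadratic Chern numbers]\label{prop:quadratic}
For every even $n\ge4$ there is a linear $n$-fold crossing with
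$c_{n/2}\ge\binom n2$.
\end{proposition}

\begin{proof}
As $k$ runs through half of $\Gamma_{ij}$, the number of points
below $v_i$ and $v_j$ changes in unit steps from some $h$ to
$n-2-h$. It thus equals $n/2-1$ on an open arc. Choose $A_{ij}$ to
vanish in that arc. All nodes indexed by pairs then lie in gap
$n/2$.

The functionals $\delta_{ij}$ involve different matrix entries, so
their signs can be prescribed. Let $T^0_{ij}=A_{ij}$ for $i<j$,
extended antisymmetrically. Then $\delta_{ij}(T^0)=0$ and
$\delta_F(T^0)=\pm1$. For large $\Lambda$, the pencils
$T\pm\Lambda T^0$ have the same signs on pairs and opposite signs
on triples. Apply Lemma~\ref{lem:nodes} to these two pencils for
every sign pattern on pairs, and select the pattern that makes all
$\chi_{ij}=1$. The triple contributions cancel in the average of
the two crossings. By \eqref{eq:half}, the average of
$c_{n/2}=q_{n/2}-q_{n/2-1}$ is $\binom n2$.
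\end{proof}

\section{Totally real splitting in every size}\label{sec:cyclic}

Replacing $B$ by $tB$ multiplies all Weyl points by $t$. The counts
in this section and the next therefore hold for arbitrarily small
constant perturbations. A Jacobi matrix means a Hermitian
tridiagonal matrix whose entries next to the diagonal are nonzero.
Its spectrum is simple, and its eigenvectors have nonzero end
components.

\begin{theorem}[Sharpness for constant perturbations]
\label{thm:cyclic}
For every $n\ge2$ there are a linear $n$-fold crossing $H$ and a
constant $B\in\Herm_n$ such that $H+B$ has $U_n$ Weyl points.
\end{theorem}

\begin{proof}
The Pauli pencil settles $n=2$. For $n\ge3$, index the basis by
$\Z/n$. Choose pairwise independent real linear forms
$\ell_i(k_1,k_2)$, and real $\gamma_i$ such that no three of the
lines $\ell_i+\gamma_i=0$ meet. Choose distinct real $a_i$, and
real $d_i$ such that the graphs of the functions $a_ik_3+d_i$ cross
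at distinct values of $k_3$. Define the Hermitian matrix $H+B$ by
\[
 (H+B)_{ii}=a_ik_3+d_i,\qquad
 (H+B)_{i,i+1}=\theta_i(\ell_i+\varepsilon\gamma_i),
\]
with zero entries between nonadjacent indices. Here $\theta_n=\ii$
and all other $\theta_i$ equal one. We call the entry $(i,i+1)$ the
$i$th link.

First we check that the linear part $H(k)$ has simple spectrum for
$k\ne0$. If $k_1=k_2=0$, it is diagonal with distinct entries.
Otherwise at most one link vanishes. If one does, the matrix is a
Jacobi matrix after a cyclic relabeling. If none does, a multiple
eigenvalue would have an eigenvector $u$ with $u_1=0$. Then
$(u_2,\ldots,u_n)$ is an eigenvector of a real Jacobi matrix. We
may take it real, with $u_2u_n\ne0$. The first row now reads
$\ell_1u_2-\ii\ell_nu_n=0$, which is impossible.

Fix two links $i,j$ and the point $(k_1,k_2)$ where both vanish.
The other links are nonzero there and of order $\varepsilon$. The
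matrix splits into two Jacobi blocks, supported on arcs of $d$ and
$n-d$ sites. Choose one site in each arc. Near the value of $k_3$
where their diagonal entries agree, each block has an eigenvalue
$C^1$-close to the chosen entry. For small $\varepsilon$ these two
eigenvalues cross transversally, away from the rest of the
spectrum. This gives $d(n-d)$ double eigenvalues.

Each of them is a Weyl point. A constant diagonal unitary moves the
factor $\ii$ to the link $j$, so the two block eigenvectors may be
taken real. In this basis of the eigenplane, the $\lambda$ and
$k_3$ derivatives compress to independent diagonal matrices. The
off-diagonal entry of the compression has differential
$\alpha\,\dd\ell_i+\ii\beta\,\dd\ell_j$. Up to sign, $\alpha$ and
$\beta$ are products of end components, so they are real and
nonzero. The compression is therefore invertible.

Summing over the unordered pairs of links gives
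\[
 \frac n2\sum_{d=1}^{n-1}d(n-d)=\frac n2L_n=U_n.\qedhere
\]
\end{proof}

\section{Constant translations of the spin pencil}\label{sec:spin}

Let $W_n$ be the largest number of Weyl points of $k\cdot J+B$ over
constant $B\in\Herm_n$. In the basis of decreasing weights,
$k\cdot J$ is tridiagonal, with entries
\[
 (k\cdot J)_{ii}=m_ik_3,\qquad (k\cdot J)_{i,i+1}=a_iw,
\]
where
\[
 m_i=\tfrac{n+1}2-i,\qquad a_i=\tfrac12\sqrt{i(n-i)},\qquad
 w=k_1-\ii k_2.
\]

\subsection{Twenty points in spin \texorpdfstring{$3/2$}{3/2}}

\begin{theorem}[The spin-$3/2$ maximum]\label{thm:twenty}
One has $W_4=20$. The maximum is attained, for all sufficiently
small $\tau\ne0$, by
\[
 B=\begin{pmatrix}
 \frac76+\tau&0&0&1\\0&0&0&0\\0&0&0&0\\1&0&0&\frac76-\tau
 \end{pmatrix}.
\]
\end{theorem}

\begin{proof}
The spin pencil has no complex geometric degeneracy away from the
origin \cite[Proposition~4.5.2]{FPVP}. Hence, for every $B$, the
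$3\times3$ minors of $M$ define a scheme of length twenty in $\C^4$
\cite[\S10.3]{Zheng}. If it has twenty distinct real points, they
are all reduced. The rank locus is then smooth at each of them and
is met transversally, so they are Weyl points. It suffices to find
twenty distinct real points with $\operatorname{rank}M\le2$.

Let $x_1,\ldots,x_4$ be the diagonal entries of $M$. As
$(\lambda,k_3)$ varies, they run through the plane
\begin{equation}\label{eq:plane}
 x_1+x_4-(x_2+x_3)=\tfrac73,\qquad
 x_1-x_4-3(x_2-x_3)=2\tau.
\end{equation}

On the axis $w=0$, the matrix splits into the blocks $\{1,4\}$,
$\{2\}$, and $\{3\}$. One point is given by $x_2=x_3=0$; there
$x_1x_4=49/36-\tau^2\ne1$. If $x_2=0$ and $x_1x_4=1$, then
\eqref{eq:plane} reduces to $4x_1+2x_4=7+2\tau$. This has two real
solutions, because $(7+2\tau)^2>32$. Similarly, $x_3=0$ and
$x_1x_4=1$ give $2x_1+4x_4=7-2\tau$ and two more solutions. We have
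five distinct points on the axis.

Let $w$ be real and nonzero, and put $\Delta=x_2x_3-w^2$. When
$\Delta\ne0$, the Schur complement on $\{1,4\}$ has entries
\[
 x_1-\frac{3w^2x_3}{4\Delta},\qquad
 x_4-\frac{3w^2x_2}{4\Delta},\qquad
 1+\frac{3w^3}{4\Delta}.
\]
They vanish if $\Delta=-\frac34w^3$, $x_1=-x_3/w$, and
$x_4=-x_2/w$. By \eqref{eq:plane}, the last two conditions give
\[
 x_2+x_3=-\frac{7w}{3(1+w)},\qquad
 x_2-x_3=\frac{2\tau w}{1-3w}.
\]
The first condition then becomes
\begin{equation}\label{eq:quintic}
 g(w)=\frac{4\tau^2}{(1-3w)^2},\qquad\text{where}\quad
 g(w)=\frac{49}{9(1+w)^2}-4+3w.
\end{equation}
We have
\[
 g(-2)<0<g(-\tfrac32),\qquad g(0)=\tfrac{13}9,\qquad
 g(\tfrac13)=\tfrac1{16},\qquad g(\tfrac12)=-\tfrac{13}{162},
 \qquad g(1)=\tfrac{13}{36}.
\]
Choose $w_0\in(\frac13,\frac12)$ with $g(w_0)>0$. For small
$\tau\ne0$, equation \eqref{eq:quintic} has a root in each of
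\[
 (-2,-\tfrac32),\qquad(0,\tfrac13),\qquad(\tfrac13,w_0),\qquad
 (w_0,\tfrac12),\qquad(\tfrac12,1).
\]
Finally, conjugation by $\diag(1,\omega,\omega^2,1)$, where
$\omega=e^{2\pi\ii/3}$, fixes $B$ and rotates $w$ through a third
of a turn. The five roots therefore give fifteen distinct points
off the axis.
\end{proof}

\subsection{Quartic growth}
The preceding perturbation closes the spin ladder into a cycle, and
the rotation symmetry multiplies each off-axis point. For large
spin, a cycle with about $n/3$ resonant sites produces on the order
of $n^3$ such orbits, each of size comparable to $n$.

\begin{theorem}[Order of the spin maximum]\label{thm:quartic}
If $N\ge3$ is odd and $3N-2\le n$, then
\[
 W_n\ge\frac{N(N-1)(N^2-1)}4.
\]
Consequently $(1/324-o(1))n^4\le W_n\le U_n<n^4/12$.
\end{theorem}

\begin{proof}
Mark the sites $p_\alpha=3\alpha-2$, for $1\le\alpha\le N$. With
$a_0=a_n=0$, put
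\[
 \gamma_\alpha=a_{p_\alpha-1}^2+a_{p_\alpha}^2,\qquad
 e_\alpha=\gamma_\alpha+\eta\alpha^3,
\]
where $\eta>0$ is small and fixed. The sequence $\gamma_\alpha$ is
a polynomial in $\alpha$ of degree exactly two. Let $B$ have
diagonal entry $\varepsilon^2e_\alpha$ at $p_\alpha$, and diagonal
entry $1$ at every unmarked site. Let its only off-diagonal entries
be $\varepsilon^3$, at $(p_1,p_N)$ and $(p_N,p_1)$. Use the
coordinates
\[
 w=\varepsilon\sqrt\varrho\,e^{\ii\vartheta},\qquad
 k_3=\varepsilon^2\zeta,\qquad \lambda=\varepsilon^2\mu.
\]
A diagonal unitary depending on $\vartheta$ makes the tridiagonal
entries real. It gives the two corner entries the phases
$e^{\pm\ii\Theta}$, where $\Theta=3(N-1)\vartheta$.

The unmarked block of $M$ is $I+O(\varepsilon)$. Take the Schur
complement on the marked sites and divide by $\varepsilon^2$. The
result is a cyclic tridiagonal matrix of size $N$. Its diagonal
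entries are $y_\alpha+O(\varepsilon)$, where
\[
 y_\alpha=\eta\alpha^3+(1-\varrho)\gamma_\alpha
          +m_{p_\alpha}\zeta-\mu.
\]
The link from $\alpha$ to $\alpha+1$ is $\varepsilon t_\alpha$,
where $t_\alpha$ is real, analytic in
$(\varepsilon,\varrho,\zeta,\mu)$, and nonzero at $\varepsilon=0$.
The closing link is $\varepsilon e^{\pm\ii\Theta}$, and it is the
only entry that depends on $\vartheta$.

As $(\varrho,\zeta,\mu)$ varies, $y_\alpha$ runs through all cubic
polynomials in $\alpha$ with leading coefficient $\eta$. For each
triple $\alpha_1,\alpha_2,\alpha_3$, there is thus a unique point
where $y_{\alpha_1}=y_{\alpha_2}=y_{\alpha_3}=0$. The Jacobian of
these equations is nonzero, and all other $y_\alpha$ are nonzero at
that point. Also $\varrho=1+O(\eta)>0$ there.

Near this point, take a second Schur complement on the triple. Its
three sites cut the cycle into arcs. Let $d_i$ be the number of
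links in the arc opposite $\alpha_i$, so that $d_1+d_2+d_3=N$. The
resulting $3\times3$ matrix has diagonal entries
$Y_i=y_{\alpha_i}+O(\varepsilon)$. Its off-diagonal entries are
$\varepsilon^{d_i}\beta_i$, one of them multiplied by
$e^{\pm\ii\Theta}$. The $\beta_i$ are real analytic and nonzero at
$\varepsilon=0$.

Among Hermitian $3\times3$ matrices with nonzero off-diagonal
entries, the rank-one locus is regularly cut out by four equations.
The cyclic product of the off-diagonal entries must be real, and
each diagonal entry must equal this product divided by the squared
modulus of the opposite entry. Here the equations are
\[
 \sin\Theta=0,\qquad
 Y_i=\varepsilon^{N-2d_i}\,
     \frac{\beta_1\beta_2\beta_3}{\beta_i^2}\cos\Theta
 \quad(i=1,2,3).
\]
Suppose that all $d_i<N/2$. The system then extends analytically to
$\varepsilon=0$, where it reads $\sin\Theta=0$ and
$y_{\alpha_i}=0$. It has $6(N-1)$ simple solutions, one for each
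admissible $\vartheta$ modulo $2\pi$. By the implicit function
theorem, they give $6(N-1)$ Weyl points for small $\varepsilon>0$.
Different triples give different points.

For $N=2h+1$, the number of triples with all arcs shorter than
$N/2$ is
\[
 \binom N3-N\binom h2=\frac{N(N^2-1)}{24}.
\]
Multiplying by $6(N-1)$ proves the first assertion. Taking the
largest admissible $N$, which is $n/3+O(1)$, proves the second.
\end{proof}

\section{Boundaries of the classification}

The classification of Chern vectors is complete here only for
$n\le4$. In these sizes Theorem~\ref{thm:charge} gives
$\sum_j|q_j|\le L_n$. We do not know whether this stronger
inequality holds for $n\ge5$. The alternating bound is attained for
$n=2$ and $n=4$, and its sharpness for larger even $n$ is open.

For constant spin translations, Theorem~\ref{thm:quartic} fixes the
order of $W_n$ but leaves its value undetermined for $n\ge5$. In
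particular, we do not know whether spin one is the only spin with
$W_n<U_n$. The questions on minimizing cones in
\cite[\S12]{Zheng} are not addressed here.

\end{document}
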